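\documentclass[11pt,oneside]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Loss}{\mathcal{L}}

\title{Non-Monotone Guarantees for Empirical Revenue Maximization\\ via a Poisson Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Empirical Revenue Maximizing (ERM) mechanism for selling one item to one buyer, given $n$ independent samples from the buyer's regular valuation distribution. Let $\alpha_n$ be the fraction of the optimal revenue that the mechanism guarantees in expectation. Babaioff, Gonczarowski, Mansour and Moran~\cite{BGMM18} proved that $\alpha_2>\alpha_1$, and their main open problem was whether $\alpha_{n+1}>\alpha_n$ for every $n$. We show that the answer is no. The guarantees converge to a constant $\alpha_\infty\in(.5,.7)$, the value of a variational problem for a Poisson process, and they converge \emph{from above}:
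\[
\alpha_n=\alpha_\infty+n^{-1/2+o(1)}.
\]
Hence an extra sample strictly lowers the guarantee for infinitely many $n$, and the best guarantee of the ERM mechanism is attained at a finite number of samples.
\end{abstract}

\section{Introduction}

We consider a seller who offers one item to one buyer. The buyer's valuation is drawn from a \emph{regular} distribution $F$. A seller who knows $F$ can do no better than to post a price $p$ maximizing $p\cdot(1-F(p))$, by the theorem of Myerson~\cite{Myerson81}. Our seller sees only $n$ independent samples from $F$. The \emph{Empirical Revenue Maximizing} (ERM) mechanism posts the price that would be optimal if the valuation were uniform on these samples. Its \emph{guarantee} $\alpha_n$ is the infimum, over regular $F$, of the ratio of its expected revenue to the optimal revenue.

This guarantee has been studied closely for one and two samples. Dhangwatnotai et al.~\cite{DRY10} proved that $\alpha_1=\frac12$. Huang et al.~\cite{HMR15} showed that no deterministic price does better with one sample, while Fu et al.~\cite{FILS15} showed that a random price does. Babaioff et al.~\cite{BGMM18} proved that $\alpha_2\geq .509$. Daskalakis and Zampetakis~\cite{DZ20} used semidefinite programs to obtain $.558$ for a rounded version of the mechanism. Ahunbay and Vetta~\cite{AV21}, whose paper is our starting point, used mixed-integer linear programs to prove $.5914\le\alpha_2\le .61035$. They point out that their programs grow exponentially with the number of samples. Allouah et al.~\cite{ABB22} analyze other pricing rules for a small number of samples.

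With many samples, attention has gone instead to a \emph{guarded} variant that refuses to post the highest samples. This variant obtains a $(1-\epsilon)$ fraction of the optimal revenue from $\tilde\Theta(\epsilon^{-3})$ samples~\cite{DRY10,HMR15}. The guard is needed because, as observed in~\cite{DRY10}, a few unusually high samples can mislead the ERM mechanism itself. More recently, Hanneke et al.~\cite{HKMV26} exhibited a fixed discrete distribution on which it is not consistent.

So does the guarantee of the ERM mechanism at least improve with each additional sample? This is the main open problem of Babaioff et al.~\cite[Open Problem 1]{BGMM18}:
\begin{center}
\emph{Is it true that $\alpha_{n+1}>\alpha_n$ for every $n$?}
\end{center}
On a \emph{fixed} distribution an additional sample can hurt~\cite{BGMM18}, as it can for other learners~\cite{LVM19}. This does not answer the question, since the worst distribution changes with $n$. Besbes and Mouchtaki~\cite{BM21} did find non-monotone worst-case behaviour for empirical optimization in the newsvendor problem, where they can compute the worst case exactly. For pricing, to our knowledge, only the case $n=1$ had been decided.

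\subsection{Our Results}

We answer the question in the negative, by determining how $\alpha_n$ behaves for large $n$.

\begin{theorem}\label{thm:main}
There is a constant $\alpha_\infty\in(.5,.7)$ such that, for every $\gamma>0$ and all sufficiently large $n$,
\[
\alpha_\infty+n^{-1/2-\gamma}\ \le\ \alpha_n\ \le\ \alpha_\infty+O\big(n^{-1/2}\log n\big).
\]
\end{theorem}

The constant is $\alpha_\infty=1-L$, where $L$ is the value of the variational problem (\ref{eqn:L}) below. The following consequences are immediate.

\begin{corollary}
\begin{enumerate}
\item[(i)] There are infinitely many $n$ with $\alpha_{n+1}<\alpha_n$.
\item[(ii)] For every $\gamma>0$ and all large $n$, we have $\alpha_{n'}<\alpha_n$ for \emph{every} $n'\ge n^{1+\gamma}$.
\item[(iii)] The supremum of $\alpha_n$ is attained at a finite $n^*$. With enough samples, a seller who uses the ERM mechanism strictly improves her guarantee by keeping only the first $n^*$.
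\end{enumerate}
\end{corollary}

Here is the reason. On a distribution that is nearly worst for large $n$, the mechanism loses revenue because one of the few highest samples outscores the optimal price. With finitely many samples, the empirical revenues of the nearly optimal prices are noisy. The largest of them is therefore biased upwards, and the bias helps these good prices against the outliers. The noise also has a cost, since it misleads the choice among the good prices. We prove that in the worst case the benefit dominates the cost. Additional samples remove the noise, and the benefit with it.

The proof is analytic and uses no computer calculations. It is asymptotic, and does not name a particular $n$ at which the guarantee drops.

\subsection{Overview of Paper}

In Section~\ref{sec:prelim} we write the problem in quantile space and introduce its Poisson limit. In Section~\ref{sec:poisson} we study the worst revenue curves for this limit. In Section~\ref{sec:embed} we show that the limit can imitate any increasing revenue curve with $k$ samples, up to an error much smaller than $k^{-1/2}$. Section~\ref{sec:res} combines these results to prove Theorem~\ref{thm:main}. We close with open problems.

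\section{Preliminaries}\label{sec:prelim}

A distribution $F$ is \emph{regular} if its revenue curve $q\mapsto q\cdot F^{-1}(1-q)$ is concave. As in~\cite{BGMM18,AV21}, we take this curve as the basic object. We write $\E[Y;\mathcal A]$ for $\E[Y\cdot\mathbb I(\mathcal A)]$.

\subsection{The ERM Mechanism in Quantile Space}

Index a price by $x=nq$, where $q$ is its probability of sale, so that high prices lie on the left. After normalizing the optimal revenue, the revenue curve becomes an \emph{$n$-curve}: a continuous concave function $R:[0,n]\to[0,1]$ with maximum $1$. We call $\delta=1-R$ its \emph{deficit} and $v(x)=R(x)/x$ its \emph{price}. By concavity, $v$ is constant on a possibly empty initial interval and strictly decreasing afterwards (cf.~\cite[Lemma 2.2]{AV21}).

The samples are $n$ independent uniform points $x_1<\dots<x_n$ of $[0,n]$, and $i$ is the \emph{rank} of $x_i$. Let $N(x)$ be the number of samples in $(0,x]$. Define
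\[
M(x)=N(x)/x,\qquad \sigma(x)=M(x)R(x)=N(x)v(x).
\]
The \emph{score} $\sigma(x_i)=i\cdot v(x_i)$ is the empirical revenue of the $i$th highest sample. For any $x$ with $N(x)\ge1$, the score $\sigma(x)$ is at most that of the last sample in $(0,x]$. Almost surely no two samples have the same positive score, since a tie between ranks $i<j$ forces $v(x_j)<v(x_i)$ and so determines $x_j$ from $x_i$. The ERM mechanism posts the sample $x^*$ of highest score, which we call the \emph{winner}. Its \emph{loss} is $D=\delta(x^*)$. Writing $\Loss_n(R)=\E[D]$, we have
\begin{equation}\label{eqn:alpha}
\alpha_n=1-\sup_R\Loss_n(R),
\end{equation}
where $R$ ranges over $n$-curves.

Equation (\ref{eqn:alpha}) holds whether or not regular distributions may have atoms. Indeed, every $n$-curve is a limit of normalized curves $R(x)+\epsilon x(n-x)$. These come from atomless distributions, and their expected losses converge because there are no ties. Conversely, if $F$ has an atom then the mechanism earns at least $R(x^*)$.

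\subsection{The Poisson Model}

As $n\to\infty$, the samples become the points $\Gamma_1<\Gamma_2<\cdots$ of a Poisson process of rate one. The optimal price may move off to infinity, where it has score exactly $1$ and no loss. This suggests the following model.

\begin{definition}
A \emph{Poisson curve} is a concave non-decreasing function $R:(0,\infty)\to[0,1]$. The samples are $\Gamma_1,\Gamma_2,\dots$, scores are defined as before, and $S$ is the supremum of the scores. If some sample scores at least $1$, the \emph{winner} $x^*$ is the sample of highest score and $D=\delta(x^*)$. Otherwise there is no winner and $D=0$. We set $\Loss(R)=\E[D]$ and $p(\delta)=\Prob(S\le1)$.
\end{definition}

The winner is well defined because $\Gamma_i/i\to1$. Our variational problem is
\begin{equation}\label{eqn:L}
L=\sup\{\Loss(R): R\text{ is a Poisson curve}\},\qquad \alpha_\infty=1-L .
\end{equation}
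Let $Z_i=i-\Gamma_i$. Rank $i$ scores at least $1+y$ exactly when
\begin{equation}\label{eqn:cross}
Z_i/i\ \ge\ (\delta(\Gamma_i)+y)/(1+y).
\end{equation}
In particular, a winner of rank $i$ has $\Gamma_i\le i$ and $D\le Z_i/i$.

We also need an intermediate model. For a concave non-decreasing $R:[0,k]\to[0,1]$, let $\Loss'_k(R)$ be the expected loss with $k$ uniform samples on $[0,k]$, when a winner is again required to score at least $1$.

\subsection{Tools}

We use the following classical facts.
\begin{enumerate}
\item[(F1)] The variable $U=\inf_i\Gamma_i/i$ is uniform on $[0,1]$. This is the Poisson form of the ballot theorem~\cite{Daniels45,Takacs67}. Hence $\delta\ge h$ implies $p(\delta)\ge h$.
\item[(F2)] For $\nu\ge0$, the process $\exp(\nu Z_i-\nu^2i/2)$ is a supermartingale. So for $u,b>0$,
\begin{gather*}
\Prob(\exists i: Z_i\ge u+bi)\le e^{-2bu},\\
\Prob(\exists i\ge j: Z_i\ge bi)\le e^{-b^2j/2},\qquad
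\Prob(\exists i\le j: Z_i\ge u)\le e^{-u^2/(2j)}.
\end{gather*}
\item[(F3)] For $0<b<1$, let $\rho=\rho(b)>0$ solve $(1-b)\rho=\log(1+\rho)$. Then $\rho(b)=2b+O(b^2)$ for $b$ bounded away from $1$. The process $e^{\rho(Z_i-bi)}$ is a martingale and $Z$ has increments at most $1$. Optional stopping gives the Cram\'er--Lundberg bound $\Prob(\exists i: Z_i>u+bi)\ge e^{-\rho(b)(u+1)}$ for $u\ge0$.
\item[(F4)] In each model, $M(x)$ is a martingale of mean $1$ as $x$ decreases, and $M(x)-M(x')$ has variance $|1/x-1/x'|$. By the maximal form of the Chernoff bound, with probability $1-O(X^{-2})$ we have $|M(x)-1|\le X^{-1/2}\log X$ for all $x\ge X$.
\item[(F5)] (Koml\'os, Major and Tusn\'ady~\cite{KMT}.) With $k$ uniform samples on $[0,k]$, there is a coupling with a standard Brownian bridge $B^\circ$ such that $|N(x)-x-\sqrt k B^\circ(x/k)|=O(\log k)$ for all $x$, with probability $1-O(1/k)$. For the Poisson process, there is a coupling with a Brownian motion $B$ such that $|N(x)-x-B(x)|=O(\log(kx))$ for all $x\ge1$, with probability $1-O(1/k)$.
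\end{enumerate}

A small change to a curve can change the winner. The next lemma describes three changes whose effect can nevertheless be controlled for each outcome of the samples.

\begin{lemma}\label{lem:ops}
Let $R$ be concave and non-decreasing with values in $[0,1]$.
\begin{enumerate}
\item[(a)] \emph{(Boosting by $\epsilon$.)} Replacing $R$ by $\min\{1,R/(1-\epsilon)\}$ lowers the deficit by at most $\epsilon$. It multiplies each score by at most $1/(1-\epsilon)$, with equality wherever $\delta\ge\epsilon$.
\item[(b)] \emph{(Stretching.)} If $1\le\lambda\le\Lambda$, then $\delta(x)-\delta(\lambda x)/\Lambda$ is non-negative and non-increasing in $x$. Moreover, $\delta(\lambda x)\ge\delta(x)-(\Lambda-1)$.
\item[(c)] \emph{(Bending at $z$.)} Let $\ell$ be a decreasing affine function with $\ell(z)=\delta(z)$ and $\zeta=\ell(0)-\ell(z)<R(z)$. Let $\tilde\delta=1-\tilde R$ equal $\max\{\delta,\ell\}$ up to $z$ and $\ell$ afterwards. Then $\tilde\delta$ is convex and non-increasing, and on $(0,z]$ we have $R\ge\tilde R\ge(1-\zeta/R(z))R$. If $x$ and $\tilde x$ are the top scorers for $R$ and $\tilde R$ in the same set of samples from $(0,z]$, then $\tilde\delta(\tilde x)\ge\delta(x)-\zeta$.
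\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. In (b), the derivative $\delta'(x)-(\lambda/\Lambda)\delta'(\lambda x)$ is non-positive because $\delta'(x)\le\delta'(\lambda x)\le0$. The last claim of (b) follows from $R(\lambda x)\le\lambda R(x)$.

In (c), the left slope of $\max\{\delta,\ell\}$ at $z$ is at most the slope of $\ell$, which gives convexity. At a point of $(0,z]$ where the deficit changes, $\delta(z)\le\delta<\tilde\delta\le\delta(z)+\zeta$. This gives the bounds on $\tilde R$. If the deficit at $x$ is unchanged, then $\tilde x=x$. Otherwise $\delta(x)\le\delta(z)+\zeta\le\tilde\delta(\tilde x)+\zeta$.
\end{proof}

\subsection{Passing to the Limit}

\begin{lemma}\label{lem:compact}
Let $(R_j)$ be a sequence of Poisson curves, or a sequence of $n_j$-curves with $n_j\to\infty$. Along a subsequence, $R_j$ converges locally uniformly on $(0,\infty)$ to a Poisson curve $R$, and the limit superior of the expected losses is at most $\Loss(R)$. If $S>1$ almost surely for $R$, then the positions of the winners are bounded in probability along this subsequence.
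\end{lemma}

\begin{proof}
Bounded concave functions are uniformly Lipschitz on compact subsets of $(0,\infty)$, so a subsequence converges. The limit is concave and non-negative on $(0,\infty)$, and hence non-decreasing.

Realize the $n$ uniform samples as $x_i=n\Gamma_i/\Gamma_{n+1}$. Fix an outcome in which $\Gamma_i/i\to1$ and $R$ has no ties at a positive score. The score of each fixed rank converges to its score under $R$. The winners score at least $1-o(1)$. For Poisson curves this holds by definition. For an $n$-curve with peak $x_0$, it holds because $R_j(x)\ge1-n^{-1/2}$ and $M(x)\to1$ at $x=\max\{x_0,\sqrt n\}$.

Along any subsequence on which the winning rank diverges, $M(x^*)\to1$. So the winning score tends to $1$ and the loss tends to $0$. This cannot happen if $S>1$. Along any subsequence on which the winning rank is constant, that rank wins for $R$ and the loss tends to $D$. The lemma follows, using the reverse Fatou lemma for the expectations.
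\end{proof}

In particular, the supremum in (\ref{eqn:L}) is attained. We call a maximizer a \emph{worst curve}.

\section{Worst Curves in the Poisson Model}\label{sec:poisson}

This section has two goals. Theorem~\ref{thm:gap} says that a curve whose deficit stays above $h$ falls short of $L$ by almost $h$. Theorem~\ref{thm:winner} says that a worst curve almost surely has a winner. Both follow from one construction, given in Section~\ref{sec:improve}, which adds a little loss far to the right. Sections~\ref{sec:shape} and~\ref{sec:ties} supply the estimates needed to control its side effects.

\subsection{First Properties}\label{sec:shape}

\begin{lemma}\label{lem:value}
$.3<L<.5$.
\end{lemma}

\begin{proof}
Take $R(x)=\min\{1.1x,\,.55\}$. There is a winner exactly when $\Gamma_i\le.55\,i$ for some $i$, which has probability $.55$ by (F1). A winner loses at least $.45$. Given $N(\frac12)=j\ge1$, rank $j$ wins exactly when $\Gamma_{j+i}-\frac12>\frac{i}{2j}$ for all $i\geq 1$, which has probability $1-\frac1{2j}$. Its expected additional loss is then $.55/(j+1)$. The terms $j\le3$ give
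\[
L\ \ge\ .55\cdot.45+.55\,e^{-1/2}\Big(\frac18+\frac1{32}+\frac5{1152}\Big)\ >\ .3 .
\]
Next take a worst curve. A winner of rank $i$ has $R(x^*)=S\,\Gamma_i/i\ge SU$. Thus $D\le1-U$ always, with strict inequality when $S>1$. The latter event has positive probability, so $L<\E[1-U]=\frac12$.
\end{proof}

\begin{lemma}\label{lem:shape}
A worst curve satisfies (i) $\delta(x)>0$ for all $x$, and (ii) $R(x)>x$ for some $x$.
\end{lemma}

\begin{proof}
(i) Suppose that $R=1$ on $[x,\infty)$. If $\Gamma_1>x$, then $S=1/U>1$ and $D=0$. Thus $\Prob(S>1,D=0)>0$. Now replace $R$ by $\min\{R,1-h\}$. A winner with $D\ge h$ is unaffected. If $D=0$ and $S>1/(1-h)$, the new loss is at least $h$. So the expected loss rises by at least
\[
h\cdot\Prob\big(S>1/(1-h),\,D=0\big)-h\cdot\Prob(0<D<h).
\]
This is positive for small $h$, a contradiction.

(ii) Suppose that $v_0=v(0+)\le1$, and let $R_\epsilon=(1-\epsilon)R+\epsilon$, which has deficit $(1-\epsilon)\delta$. The ratio $R_\epsilon/R$ is at least $1$ and non-increasing. So if $R$ has a winner then $R_\epsilon$ has one of the same or smaller rank.

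Condition on $(\Gamma_i)_{i\ge2}$, so that $\Gamma_1$ is uniform on $[0,\Gamma_2]$. Let $S'=\max\{1,\sup_{i\ge2}i\,v(\Gamma_i)\}$, and let $D'$ be the loss for $R$ when rank $1$ does not compete. If $S'>v_0$, then $D=D'$. When $\Gamma_1=\epsilon z$, the score of rank $1$ under $R_\epsilon$ tends to $v_0+1/z$ as $\epsilon\to0$, and $\delta(\Gamma_1)\to1$. So rank $1$ eventually wins if $z<1/(S'-v_0)$. By Fatou's lemma,
\[
0\ \ge\ \liminf_{\epsilon\to0}\frac{\Loss(R_\epsilon)-L}{\epsilon}\ \ge\ -L+\E\Big[\frac1{\Gamma_2}\cdot\frac{1-D'}{S'-v_0};\ S'>v_0\Big].
\]
The weight $1/\Gamma_2$ defines a probability measure under which $\Gamma'_i=\Gamma_{i+1}$, $i\ge1$, is a Poisson process of rate one. Under this measure, $Q=\frac{1-D'}{S'-v_0}\,\mathbb I(S'>v_0)$ therefore has mean at most $L<\frac12$.

Suppose first that $S'>v_0$ almost surely. If rank $i+1$ wins, then $S'-v_0\le i\,v(\Gamma'_i)$ and so $Q\ge\Gamma_i'/i$. If there is no winner, then $Q\ge1$. By (F1) the mean of $Q$ is at least $\frac12$, a contradiction.

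Otherwise $v_0=1$, and $S'=1$ with positive probability. Let $v(y)=\frac12$. Then, with positive probability, $\Gamma_2'>y$ and no rank above $2$ scores more than $1$. Given any such $(\Gamma'_i)_{i\ge2}$, the point $\Gamma_1'$ is uniform on $[0,\Gamma_2']$. When $\Gamma'_1=x<y$ we have $0<S'-1=2v(x)-1\le (y-x)/x$ and $1-D'=R(x)\ge x/2$. So $Q\ge x^2/(2(y-x))$ has infinite mean, again a contradiction.
\end{proof}

Say that $R$ has \emph{margin} $c$ if $R(x)\ge x+c$ for some $x$. Such an $x$ is at most $1$, so $R\ge c$ on $[1,\infty)$. Lemmas~\ref{lem:compact} and~\ref{lem:shape}(ii) give the following.

\begin{corollary}\label{cor:margin}
There is a $c\in(0,\frac12)$ such that every Poisson curve with $\Loss(R)\ge L-c$ has margin $2c$.
\end{corollary}

We fix this $c$ for the rest of the paper. Implicit constants may depend on it.

\subsection{Winners that Barely Win}\label{sec:ties}

A new competitor on the right displaces winners whose score is just above $1$. To bound the loss these winners carry, we use log-concavity. Let $S_m$ and $D_m$ denote the top score and the loss when only the first $m$ ranks compete.

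\begin{lemma}\label{lem:ties}
Let $R$ have margin $c$ and let $0<\theta\le\frac12$. Suppose that, with probability at least $q>0$, none of the first $m$ ranks scores above $1$ for the deficit $(1-\theta)\delta$. Then on $[1,1+c/2]$ the law of each score under $R$ is absolutely continuous, and
\[
\E[D_m;\,S_m\in dt]\ \le\ \frac2c\cdot\frac{\log(1/q)}{\theta}\cdot\Prob(S_m\le t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $R(\bar x)\ge\bar x+c$. If $v(x)\le1+c/2$, then the tangent at $x$ gives
\[
R(x)-xR'(x)\ \ge\ R(\bar x)-\bar xR'(x)\ \ge\ R(\bar x)-\bar x v(x)\ \ge\ c/2 .
\]
So for $t\in[1,1+c/2]$, the equation $i\cdot v(e^{\beta_i})=t$ defines a Lipschitz function $\beta_i(t)$, with $|\beta_i'|=R/(t(R-xR'))\le2/c$ at $x=e^{\beta_i}$. This proves absolute continuity.

For $\beta\in\mathbb R^m$, let $\Phi(\beta)=\Prob(\log\Gamma_i\ge\beta_i\text{ for all }i\le m)$. Then $\Prob(S_m\le t)=\Phi(\beta(t))$. The vector $(\log\Gamma_i)_{i\le m}$ has the log-concave density $\exp(\sum_i u_i-e^{u_m})$ on $\{u_1<\dots<u_m\}$. Hence $\Phi$ is continuously differentiable, and it is log-concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave~\cite{Prekopa73}. Put $d_i=\delta(e^{\beta_i(t)})$. The density we must bound is
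\[
\sum_i d_i\,|\beta_i'|\,\big(-\partial_i\Phi(\beta)\big)\ \le\ \frac2c\sum_i d_i\big(-\partial_i\Phi(\beta)\big)\ \le\ \frac{2\,\Phi(\beta)}{c\,\theta}\log\frac{\Phi(\beta)}{\Phi(\beta+\theta d)},
\]
where the last step uses the concavity of $\log\Phi$.

It remains to see that $\Phi(\beta+\theta d)\ge q$. Suppose that $\log\Gamma_i<\beta_i+\theta d_i$. If $\log\Gamma_i<\beta_i$, then rank $i$ scores above $1$ even for $\delta$. Otherwise $\delta(\Gamma_i)\le d_i$, and
\[
\Gamma_i/i\ <\ (1-d_i)e^{\theta d_i}\ \le\ \frac{1-d_i}{1-\theta d_i}\ \le\ 1-(1-\theta)d_i\ \le\ 1-(1-\theta)\delta(\Gamma_i).
\]
In both cases rank $i$ scores above $1$ for $(1-\theta)\delta$.
\end{proof}

\subsection{Making a Curve Worse}\label{sec:improve}

We now attach a new tail to a curve. The tail rarely produces a score above $1$. When it does, its loss is much larger than the amount by which its score exceeds $1$. So it creates more loss than it displaces.

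\begin{lemma}\label{lem:improve}
There is a constant $C_0$ such that the following holds for all small $h$, with $J=\log(1/h)$. Let $R$ be a Poisson curve with margin $2c$ and $\delta\ge h$. Let $0<\theta\le\frac12$ and
\[
K\ \ge\ \max\Big\{\log\log J,\ \frac1\theta\log\frac1{p((1-\theta)\delta)}\Big\}.
\]
Then $\Loss(R)\le L-he^{-C_0K}$.
\end{lemma}

\begin{proof}
Let $\kappa=C_1K$ and $A=e^{C_2K}$, where we choose the constant $C_1$ below and set $C_2=2C_1+3$. Since $h$ is small, $K$ is large. Note also that $J\le e^A$.

\medskip\noindent\emph{The new curve.} Let $z$ be the largest $x$ with $\delta(x)\sqrt x\le A$. Then $A^2\le z\le A^2/h^2$. Set
\[
a=\delta(z)=A/\sqrt z\ge h,\qquad m=\lfloor z\rfloor,\qquad X=A^6z,\qquad u=A\sqrt X=A^5/a,\qquad b=\kappa/u .
\]
Bend $\delta$ at $z$ along the line $\ell$ through $(z,a)$ and $(X,0)$. Here $\zeta\le2a/A^6$. Then, on $[X/2,\infty)$, replace $\ell$ by $\max\{\ell,g\}$, where
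\[
g(x)=1-\frac{(1-b)x}{x+u}.
\]
The function $g$ is convex, decreasing and at least $b$. Also $g(X/2)\le b+2u/X<a/2\le\ell(X/2)$. So the result is the deficit $\tilde\delta$ of a Poisson curve $\tilde R$ with margin $c$. It satisfies
\[
\tilde\delta\ge a\text{ on }(0,z],\qquad \tilde\delta\ge a/2\text{ on }(0,X/2],\qquad \tilde\delta\ge g\text{ on }[X/2,\infty),\qquad\tilde\delta=g\text{ on }[X,\infty).
\]
Call the first $m$ ranks \emph{early} and the others \emph{late}, and mark quantities that refer to $\tilde R$ with a tilde. Then
\begin{equation}\label{eqn:split}
\Loss(\tilde R)\ \ge\ \E[\tilde D_m]+\mathrm{Gain}-\mathrm{Displaced}.
\end{equation}
Here $\mathrm{Gain}=\E[\tilde D;\tilde S_m<1]$, and $\mathrm{Displaced}$ is the expectation of $\tilde D_m$ on the event that a late rank scores at least $\tilde S_m$.

An early sample that scores at least $1$, for any curve, lies in $(0,z]$. There $\tilde\delta\ge\delta$. Hence $\tilde p=\Prob(\tilde S_m\le1)\ge p(\delta)\ge e^{-K}$, and Lemma~\ref{lem:ties} applies to both $R$ and $\tilde R$ with $q=e^{-\theta K}$. An early winner has $\tilde D_m\ge a$, so the lemma also bounds the logarithmic derivative of $\Prob(\tilde S_m\le t)$ by $2K/(ca)$. Therefore
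\begin{equation}\label{eqn:density}
\E[\tilde D_m;\,\tilde S_m-1\in dy]\ \le\ \frac{2K}c\,\tilde p\,e^{2Ky/(ca)}\,dy\qquad(0\le y\le c/2).
\end{equation}

\medskip\noindent\emph{The early ranks.} For $R$, a winner of rank $i>m$ has $Z_i/i\ge D\ge\delta(i)\ge A/\sqrt i$. Apply the second bound of (F2) to the ranks in $[2^jz,2^{j+1}z]$ and integrate the tail. These ranks contribute $O(2^{-j/2}a\,e^{-A^2/4})$ to $\Loss(R)$. Thus $\Loss(R)\le\E[D_m]+O(ae^{-A})$.

If $S_m>1+\zeta/c$, then $\tilde S_m>1$ and $\tilde D_m\ge D_m-\zeta$ by Lemma~\ref{lem:ops}(c). The remaining outcomes contribute $O(K\zeta)$ to $\E[D_m]$ by Lemma~\ref{lem:ties}. So
\begin{equation}\label{eqn:early}
\E[\tilde D_m]\ \ge\ \Loss(R)-O(Ka/A^6).
\end{equation}

\medskip\noindent\emph{The gain.} By Chebyshev's inequality, $\tilde S_m<1$ and $Z_m\ge-A\sqrt z$ hold together with probability at least $\tilde p-A^{-2}\ge\tilde p/2$. Given such early samples, (F3) shows that $Z_i>u+bi$ for some $i$ with probability at least
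\[
\exp\big(-\rho(b)(u+bm+A\sqrt z+1)\big)\ =\ e^{-2\kappa-o(1)}\ \ge\ e^{-2\kappa}/2 .
\]
By (F2), except with probability $e^{-A^2/4}$, no such $i$ is at most $2X$. The first such $i$ then has $\Gamma_i\ge(1-b)i-u-1\ge X$, so its score is $(1-b)i/(\Gamma_i+u)>1$. Every winner loses at least $b$. Hence
\begin{equation}\label{eqn:gain}
\mathrm{Gain}\ \ge\ b\,\tilde p\,e^{-2\kappa}/5 .
\end{equation}

\medskip\noindent\emph{The displaced loss.} Write $\tilde S_m=1+y$ with $y\geq0$, and suppose that a late rank $i$ scores at least $1+y$. If $y>c/2$, then $Z_i/i\ge c/4$ by (\ref{eqn:cross}). This has probability at most $e^{-c^2m/32}=O(ae^{-A})$. So assume $y\le c/2$, and consider the event
\[
\mathcal A=\{Z_j\ge j(a+y)/4\text{ for some }j\ge m\}.
\]
By (\ref{eqn:cross}), $\mathcal A$ occurs if $\Gamma_i\le X/2$ or $y\ge a$.

First we bound the contribution of $\mathcal A$. Let $\nu=a/4$. Given the early samples, $\mathcal A$ has probability at most $\exp(\nu Z_m-\nu^2m-\nu my/4)$ by the supermartingale in (F2). The weight $e^{\nu Z_m}$ has mean at most $e^{\nu^2m/2}$, and after normalization it changes the rate of the early samples to $\lambda=1+\nu$. At this rate, the early scores that are at least $1$ are distributed as those of the curve $\min\{\lambda\tilde R(x/\lambda),1-a/2\}$ at rate one. Indeed, the cap is inactive for $x\le\lambda z$. On that range the deficit of this curve is at least $\frac34\tilde\delta(x/\lambda)$. The curve has margin $c$, so by (F1) we may apply Lemma~\ref{lem:ties} to it with $\theta=\frac12$ and $q=a/4$. Since $\nu^2m\ge A^2/32$, the contribution of $\mathcal A$ is at most
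\[
e^{-\nu^2m/2}\cdot O(J)\int_0^\infty e^{-\nu my/4}\,dy\ =\ O(aJe^{-A^2/64})\ =\ O(ae^{-A}).
\]

If $\mathcal A$ fails, then $Z_m\le az=u/A^3$ and $\Gamma_i>X/2$. As $\tilde\delta(\Gamma_i)\ge g(\Gamma_i)$, we get $Z_i\ge u+i(b+y)/(1+y)\ge u+i(b+y/3)$. Given the early samples, (F2) bounds the probability of this by
\[
\exp\big(-2(b+y/3)\,u\,(1-A^{-3})\big)\ \le\ 2e^{-2\kappa-uy/2}.
\]
Integrate this against (\ref{eqn:density}), using $2K/(ca)\le u/4$. The result is at most $16K\tilde pe^{-2\kappa}/(cu)$. With $C_1=160/c$ we conclude that
\begin{equation}\label{eqn:displaced}
\mathrm{Displaced}\ \le\ b\,\tilde p\,e^{-2\kappa}/10+O(ae^{-A}).
\end{equation}

Finally, substitute (\ref{eqn:early}), (\ref{eqn:gain}) and (\ref{eqn:displaced}) into (\ref{eqn:split}). Since $b=\kappa a/A^5$ and $\tilde p\ge e^{-K}$,
\[
L-\Loss(R)\ \ge\ \frac a{A^6}\Big(\frac{\kappa}{10}Ae^{-K-2\kappa}-O(K)\Big)\ \ge\ \frac h{A^6}.
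\]
So we may take $C_0=6C_2$.
\end{proof}

\subsection{Two Consequences}

\begin{theorem}\label{thm:gap}
For every $\gamma>0$ and all small $h$, every Poisson curve with $\delta\ge h$ has $\Loss(R)\le L-h^{1+\gamma}$.
\end{theorem}

\begin{proof}
Suppose that $\delta\ge h$ and $\Loss(R)>L-h^{1+\gamma}$. Then $R$ has margin $2c$. We show that $\log(1/p(\delta/2))=o(J)$ as $h\to0$, uniformly in $R$, where $J=\log(1/h)$. Lemma~\ref{lem:improve} with $\theta=\frac12$ then gives a contradiction.

Let $G=\Prob(S\le1+h)$. The curve $R/(1+h)$ has expected loss at most $L$, so $\E[D+h;S>1+h]\le(1+h)L$. Subtracting this from $\Loss(R)=\E[D;S>1]$ gives
\[
\E[D;\,1<S\le1+h]\ \ge\ h\,(1-G-L-h^\gamma).
\]
By Lemma~\ref{lem:ties} with $\theta=\frac12$, $q=h/2$ and $m\to\infty$, the left side is $O(JGh)$. Since $L<\frac12$, it follows that $G=\Omega(1/J)$.

Fix $B\ge8$. Call each power of two in $[1,32/h^2]$ a \emph{scale}, and call a scale $x$ \emph{active} if $\delta(x)\sqrt x\le B$. We claim that there are $O_B(\sqrt J)$ active scales. If $S\le1+h$, then every active scale satisfies
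\begin{equation}\label{eqn:active}
\frac{N(x)-x}{\sqrt x}\ \le\ \frac{(\delta(x)+h)\sqrt x}{R(x)}\ \le\ B'=\frac{B+6}c .
\end{equation}
Let $\omega\le\frac12$ be a small constant depending on $B$. Select active scales $y_1<\dots<y_r$ with $y_l/y_{l-1}\ge\omega^{-2}$, making up an $\Omega_B(1)$ fraction of all the active scales. With $y_0=0$, the variables
\[
\xi_l=\big(N(y_l)-N(y_{l-1})-(y_l-y_{l-1})\big)/\sqrt{y_l}
\]
are independent and centered, with variances in $[\frac12,1]$ and bounded fourth moments. By the central limit theorem, $\E(\xi_l-B')_+$ is bounded below in terms of $B$ alone, so we can choose $\omega$ with $\E(\xi_l-B')_+\ge4\omega$. The left side of (\ref{eqn:active}) at $y_l$ differs from $\xi_l$ by at most $\sum_{j<l}\omega^{l-j}|\xi_j|$. So (\ref{eqn:active}) implies
\[
\sum_{l\le r}\big((\xi_l-B')_+-2\omega|\xi_l|\big)\ \le\ 0 .
\]
The summands are independent with means at least $2\omega$. By the fourth moment bound, this event has probability $O_B(r^{-2})$. As $G=\Omega(1/J)$, the claim follows.

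Now consider the deficit $\delta/2$. Divide $(0,\infty)$ at the scales, and for each piece consider the event that no score on it exceeds $1$. For a piece $[x/2,x]$, it suffices that $N(y)-y\le x\delta(x)/4$ throughout the piece. This always has probability bounded below by a constant, by Donsker's theorem. If $x$ is not active, it has probability at least $1-16/B^2$ by Doob's inequality. For the first piece the probability is at least $1/e$, and for the unbounded piece it is at least $\frac34$ by Doob's inequality for $M$. All these events are decreasing in the set of samples, and decreasing events of a Poisson process are positively correlated (the Harris--FKG inequality; see~\cite{LP17}). Thus
\[
\log(1/p(\delta/2))\ \le\ O_B(\sqrt J)+O(J/B^2).
\]
Since $B$ is arbitrary, this is $o(J)$.
\end{proof}

\begin{theorem}\label{thm:winner}
For every worst curve, $S>1$ almost surely.
\end{theorem}

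\begin{proof}
Suppose that $p=p(\delta)>0$. Whether infinitely many samples score above $1$ is unaffected by finite permutations of the gaps $\Gamma_i-\Gamma_{i-1}$. By the Hewitt--Savage law, this event has probability zero. So the probability $\pi(x)$ that some sample beyond $x$ scores above $1$ tends to zero as $x\to\infty$.

Let $\delta_h=\max\{\delta,h\}$, $J=\log(1/h)$, $B=2C_0\log(2/p)$ and $\theta=B/\log J$. We claim that $p((1-\theta)\delta_h)\ge p/2$ for small $h$. Write $d_i=\delta_h(\Gamma_i)$, and say that rank $i$ \emph{crosses} if $Z_i>(1-\theta)d_i\,i$. We must bound the probability that $S\le1$ and yet some rank crosses. Fix a large $\bar x\geq 1$. There are three kinds of crossing.

First, $\Gamma_i\le\bar x$. There are finitely many such samples, and almost surely none scores exactly $1$, by Lemma~\ref{lem:ties}. So the probability that one of them crosses while $S\le1$ tends to zero with $h$.

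Second, $i\,d_i^2>32\log J$. Then $Z_i\ge\max\{\sqrt{8i\log J},\,hi/2\}$. By (F2), this has probability at most $J^{-2}$ on each of the $O(J)$ dyadic blocks of ranks up to $J/h^2$, and at most $e^{-J/8}$ beyond them. The total tends to zero.

Third, $\Gamma_i>\bar x$ and $i\,d_i^2\le32\log J$. Let $j$ be the first rank with a crossing of this kind. It is a stopping time, and $d_j\le1-c$. If $Z_i-Z_j>\theta d_jj+d_j(i-j)$ for some $i>j$, then $Z_i>d_j\,i\ge\delta(\Gamma_i)\,i$, so rank $i$ scores above $1$ for $R$. By (F3), this has conditional probability at least $\exp(-\rho(d_j)(\theta d_jj+1))=e^{-O(B+1)}$. So the third kind of crossing has probability at most $e^{O(B+1)}\pi(\bar x)$. This is less than $p/4$ for large $\bar x$, which proves the claim.

Passing from $\delta$ to $\delta_h$ does not affect a winner with $D\ge h$. So $\Loss(1-\delta_h)\ge L-\E[D;D<h]$, and in particular $1-\delta_h$ has margin $2c$. By the claim, Lemma~\ref{lem:improve} applies to $1-\delta_h$ with $K=(\log J)/(2C_0)$. Hence, for all small $h$,
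\[
\frac1h\,\E[D;\,D<h]\ \ge\ \frac1{\sqrt{\log(1/h)}}.
\]
Sum this over $h=2^{-j}$. The left sides sum to at most $2$, while the right sides diverge.
\end{proof}

\section{Embedding Finitely Many Samples}\label{sec:embed}

The coupling $x_i=k\Gamma_i/\Gamma_{k+1}$ perturbs the scores by about $k^{-1/2}$. This is as large as the effect we want to detect, so we need a finer comparison.

\begin{theorem}\label{thm:embed}
For all large $k$ and every concave non-decreasing $R:[0,k]\to[0,1]$, there is a Poisson curve $R^+$ with
\[
\Loss(R^+)\ \ge\ \Loss'_k(R)-k^{-.51}\qquad\text{and}\qquad R^+\ \le\ R(k)+k^{-.51}.
\]
\end{theorem}

With $k$ samples, $M(x)-1$ resembles a Brownian motion at time $1/x-1/k$. In the Poisson model it resembles a Brownian motion at time $1/x$. We match the two clocks by a concave change of variable, which preserves the concavity of an increasing curve. The parameters for this section are
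\begin{gather*}
X=k^{.85},\qquad \theta=X/k,\qquad \mu=(1-\theta)^{-1/2},\qquad w=\sqrt X\log k,\qquad m=\lfloor X-2w\rfloor,\\
\Delta=k^{-.424},\qquad \epsilon=k^{-.573},\qquad \epsilon_1=k^{-.63},\qquad \beta=k^{-.1},\qquad \eta=\epsilon/\beta=k^{-.473}.
\end{gather*}
The change of variable is the concave increasing bijection $\psi:(0,\infty)\to(0,k)$ given by
\[
\psi(z)=\varphi\big((1+2\epsilon)z\big),\qquad \varphi(z)=\min\Big\{z,\ \Big(\frac1k+\frac{1-\theta}z\Big)^{-1}\Big\}.
\]
Note that $\varphi(z)=z$ exactly when $z\le X$. In this section $M$ refers to the $k$ uniform samples, and $\tilde M$ to the Poisson samples.

\subsection{The Coupling}

\begin{lemma}\label{lem:coupling}
The two models can be coupled so that, with probability $1-O(1/k)$:
\begin{enumerate}
\item[(a)] $x_m$ and $\Gamma_m$ are within $w$ of $m$, and $|M-1|\le\Delta$ and $|\tilde M-1|\le\Delta$ beyond $X/2$.
\item[(b)] $|\tilde M(z)-1-\mu(M(\psi(z))-1)|\le\epsilon_1$ for all $z\ge X-4w$.
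\item[(c)] $\Gamma_i=\lambda x_i$ for all $i\le m$, where $|\lambda-1|\le\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each estimate below fails with probability $O(1/k)$. Part (a) holds under any coupling, by Chernoff bounds and (F4).

Comparing covariances shows that $\sqrt kB^\circ(x/k)/x=W(1/x-1/k)$ and $B(z)/z=\tilde W(1/z)$ define standard Brownian motions $W$ and $\tilde W$. By (F5), these approximate $M(x)-1$ and $\tilde M(z)-1$ to within $O(\log k/X)$ for $x,z\ge X$. Glue the two couplings by setting $\tilde W(s)=\mu W((1-\theta)s)$. For $z\ge X$, the time $1/\psi(z)-1/k$ differs from $(1-\theta)/z$ by at most $2\epsilon/X$. By the modulus of continuity of $W$, the left side of (b) is then $O(\sqrt{\epsilon/X}\log k+\log k/X)=o(\epsilon_1)$.

Next redraw the samples of rank below $m$ in both models, as $x_i=x_mU_i$ and $\Gamma_i=\Gamma_mU_i$. Here $U_1<\dots<U_{m-1}$ are the order statistics of fresh uniform variables on $[0,1]$. This preserves the law of each model. Given (a), it does not change $M$ or $\tilde M$ beyond $X$. On $[X-4w,X+w]$, each of $M$ and $\tilde M$ oscillates by $O(\sqrt w\log k/X)=o(\epsilon_1)$, by the maximal Chernoff bound. So (b) holds on its whole range.

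Finally, $\tilde M(\Gamma_m)=m/\Gamma_m$ and $M(x_m)=m/x_m$. By (b) and the oscillation bound, they differ by $O(\theta\Delta+\epsilon_1)=o(\epsilon)$. This gives (c).
\end{proof}

The coupling treats ranks below and above $m$ differently. So we must show that near ties across rank $m$ are rare. Let $M^+=\sup_{x_m\le x\le k}M(x)$.

\begin{lemma}\label{lem:anti}
Condition on $x_1,\dots,x_m$ with $|x_m-m|\le w$. For any interval $I\subseteq[1,1+\Delta]$ of length $O(\eta)$, the probability that $M^+\in I$ is $O(X\Delta\eta)$.
\end{lemma}

\begin{proof}
The other $k-m$ samples are uniform on $[x_m,k]$. We have $M^+\le t$ exactly when their centered counting process stays below the line with values $u_0=tx_m-m$ at $x_m$ and $u_1=(t-1)k$ at $k$. For a Brownian bridge scaled by $\sqrt{k-m}$, the reflection principle gives this event probability
\[
1-\exp\big(-2(u_0)_+(u_1)_+/(k-m)\big).
\]
By (F5), the true probability lies between two values of this expression, with $u_0$ and $u_1$ shifted by $O(\log k)$, up to an error $O(1/k)$. For $t\in I$ we have $u_0=O(X\Delta)$ and $u_1=O(k\Delta)$. Across $I$, including the shifts, they vary by $O(X\eta)$ and $O(k\eta)$. So the expression varies by $O(X\Delta\eta)$.
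\end{proof}

\subsection{Transferring the Winner}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
We may assume that $R$ is not identically zero. Let $d=\delta\circ\psi$, which is convex and non-increasing. Set
\[
\tilde\delta=\frac d{1+4\epsilon}-\beta\min\{d,3\Delta\}.
\]
This is a convex increasing function of $d$, so $\tilde R=1-\tilde\delta$ is a Poisson curve. Also $d\ge\tilde\delta\ge d-O(k^{-.52})$. The term in $\beta$ breaks near ties in favour of the larger loss. Let $R^+$ be $\tilde R$ boosted by $\epsilon$. Then $R^+\le R(k)+O(k^{-.52})$.

Work on the event of Lemma~\ref{lem:coupling}, and let $\tilde\sigma=\tilde M\tilde R$. For $z\ge X-4w$, parts (a) and (b) give
\begin{align}
\tilde\sigma(z)-1&=\mu\big(\sigma(\psi(z))-1\big)+(\mu-1+\beta)\,d(z)+O(\epsilon_1)&&\text{if }d(z)\le2\Delta,\label{eqn:late}\\
\tilde\sigma(z)&\le1-\Delta/2&&\text{if }d(z)>2\Delta.\label{eqn:dead}
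\end{align}
For $i\le m$, part (c) gives $\psi(\Gamma_i)=\lambda'x_i$, where $\lambda'=(1+2\epsilon)\lambda\in[1,1+4\epsilon]$. By Lemma~\ref{lem:ops}(b), $d(\Gamma_i)\ge\delta(x_i)-4\epsilon$. By the same lemma, $\tilde R(\Gamma_i)-R(x_i)$ is non-increasing in $i$ and at least $\beta\min\{d(\Gamma_i),3\Delta\}$. So, for $i\le m$,
\begin{equation}\label{eqn:ratio}
\frac{\tilde\sigma(\Gamma_i)}{\sigma(x_i)}\ \text{ is non-increasing in $i$ and at least }\ (1-\epsilon)\big(1+\beta\min\{d(\Gamma_i),3\Delta\}\big).
\end{equation}

Let $x^\circ$ be the top scorer among $x_1,\dots,x_m$. Let $\mathcal B$ be the event that $|M^+-M(x^\circ)|\le C\eta$, for a large constant $C$, intersected with the event of Lemma~\ref{lem:coupling}. Since $M(x^\circ)$ is determined by $x_1,\dots,x_m$, Lemma~\ref{lem:anti} gives $\Prob(\mathcal B)=O(X\Delta\eta)$. Put $r=C\eta$ on $\mathcal B$ and $r=k^{-.52}$ otherwise. As $X\Delta\eta^2=k^{-.52}$, we have $\E[r]=O(k^{-.52})$.

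Suppose that the $k$ samples have a winner $x^*$, with score $S\ge1$ and loss $D$. We claim that there is a point $z$ such that
\begin{equation}\label{eqn:claim}
\tilde\sigma(z)\ge1-\epsilon,\qquad d(z)\ge D-4\epsilon,\qquad \tilde\sigma(z)>\tilde\sigma(z')\text{ for each sample $z'$ with }d(z')<d(z)-r .
\end{equation}
Note that any such sample $z'$ lies to the right of $z$.

If $x^*$ has rank above $m$, take $z=\psi^{-1}(x^*)$, which is at least $X-4w$. Here $d(z)=D\le\Delta$. So (\ref{eqn:late}) gives $\tilde\sigma(z)\ge1-O(\epsilon_1)$ and $\tilde\sigma(z)-\tilde\sigma(z')\ge\beta k^{-.52}-O(\epsilon_1)>0$, as required.

If $x^*$ has rank $i\le m$, take $z=\Gamma_i$. By (\ref{eqn:ratio}), $\tilde\sigma(z)\ge1-\epsilon$ and $z$ outscores the ranks $i+1,\dots,m$. Suppose that a sample $z'$ of rank above $m$ has $\tilde\sigma(z')\ge\tilde\sigma(z)$, and let $x'=\psi(z')\ge x_m$. By (\ref{eqn:dead}), $d(z')\le2\Delta$. Since $\theta\Delta\le\epsilon$, equation (\ref{eqn:late}) gives $\tilde\sigma(z')=\sigma(x')+\beta d(z')+O(\epsilon)$. Comparing this with (\ref{eqn:ratio}), we find that $S\le2$ and
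\[
\big(S-\sigma(x')\big)+\beta\big(\min\{d(z),3\Delta\}-d(z')\big)\ \le\ O(\epsilon).
\]
Both terms on the left are non-negative. As $\eta=o(\Delta)$, it follows that $d(z)\le d(z')+O(\eta)$ and $\sigma(x')\ge S-O(\epsilon)$. Hence $D=O(\Delta)$ and
\[
M^+\ \ge\ \frac{\sigma(x')}{R(x')}\ \ge\ \frac{S-O(\epsilon)}{R(x^*)+O(\eta)}\ =\ M(x^*)-O(\eta).
\]
Also $M^+\le M(x^*)$, because $x^*$ wins and $R$ is non-decreasing. Since $x^*=x^\circ$, the event $\mathcal B$ occurs, and so $d(z')\ge d(z)-r$. This proves (\ref{eqn:claim}).

If $\tilde\delta(z)<\epsilon$, then $D=O(k^{-.52})$. Otherwise, by Lemma~\ref{lem:ops}(a), the point $z$ scores at least $1$ under $R^+$ and still outscores the samples named in (\ref{eqn:claim}). The last sample in $(0,z]$ scores at least as much as $z$. So $R^+$ has a winner, at which $d\ge d(z)-r$. In both cases the loss under $R^+$ is at least $D-r-O(k^{-.52})$. Taking expectations gives $\Loss(R^+)\ge\Loss_k'(R)-O(k^{-.52})$.
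\end{proof}

\section{Results: Upper and Lower Bounds}\label{sec:res}

We can now prove the two bounds of Theorem~\ref{thm:main}. The range of $\alpha_\infty=1-L$ was established in Lemma~\ref{lem:value}.

\subsection{Upper Bound: Shortening a Worst Curve}

\begin{theorem}\label{thm:upper}
$\alpha_n\le\alpha_\infty+O(n^{-1/2}\log n)$.
\end{theorem}

\begin{proof}
Let $R$ be a worst curve, $\epsilon=n^{-1/2}\log n$ and $C=10/c$. We modify $R$ in three steps.
\begin{enumerate}
\item Let $R_1$ have deficit $\delta_1(x)=\delta((1+2\epsilon)x)/(1+4\epsilon)$.
\item Let $R_2$, with deficit $\delta_2$, be $R_1$ boosted by $C\epsilon$ and then capped at $1-4\epsilon$.
\item Let $z$ be the largest $x$ with $\delta_2(x)\sqrt x\le2\log n$, so that $1\le z\le n/4$. Obtain $R_3$ by bending $\delta_2$ at $z$ along the line through $(n,0)$. Here $\zeta\le4\epsilon/3$ and $R_2(z)\ge c$.
\end{enumerate}
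Then $R_3$, restricted to $[0,n]$, is an $n$-curve. On $[z,n/2]$, the deficits of both $R_2$ and $R_3$ are at least $\log n/\sqrt x$.

Couple the models by $x_i=\lambda\Gamma_i$, where $\lambda=n/\Gamma_{n+1}$. With probability $1-O(1/n)$, we have $|\lambda-1|\le\epsilon$, $Z_i\le\sqrt i\log n$ for $i\le n$, and $Z_i\le\epsilon i$ for $i>n$. Assume this. Then $x_i/i\ge(1-\epsilon)(1-\log n/\sqrt i)$, and only samples with $x_i<i$ can score above $1$. It follows that every sample beyond $z$ scores at most $1+3\epsilon$, under both $R_2$ and $R_3$.

Suppose that the Poisson winner has loss $D\ge(C+12)\epsilon$. Its rank $i$ is at most $n$, since $D\le Z_i/i$. By Lemma~\ref{lem:ops}(b), the ratio of the score of $x_j$ under $R_1$ to the score of $\Gamma_j$ under $R$ is non-increasing in $j$ and at least $1-\epsilon$. So under $R_1$, the sample $x_i$ scores at least $1-\epsilon$ and outscores all larger ranks. It also has $\delta_1(x_i)\ge D-8\epsilon$.

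By Lemma~\ref{lem:ops}(a), the top scorer under $R_2$ has rank at most $i$ and score at least $1+(C-1)\epsilon$. So it has deficit at least $D-O(\epsilon)$ and lies in $(0,z]$. By Lemma~\ref{lem:ops}(c), its score under $R_3$ still exceeds $1+3\epsilon$. Thus the winner under $R_3$ lies in $(0,z]$, and by the same lemma it loses at least $D-O(\epsilon)$. Therefore $\Loss_n(R_3)\ge L-O(\epsilon)$.
\end{proof}

\subsection{Lower Bound: The Benefit of Noise}

Let $R$ be an $n$-curve with peak $x_0$, and fix a cut point $0<X\le x_0$. We condition on the samples beyond $X$, and view their best score as the threshold that the other samples must beat. Let
\[
k=N(X),\qquad T=\sup_{X\le x\le n}\sigma(x),\qquad t=\frac T{M(X)},\qquad R_t(x)=\frac{R(x/M(X))}t\quad(0\le x\le k).
\]
When $k\ge1$, the curve $R_t$ is concave, non-decreasing and at most $1$. Let $\mathcal E$ be the event that $|M(x)-1|\le X^{-1/2}\log X$ for all $x\in[X,n]$.

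\begin{lemma}\label{lem:cut}
For large $X$,
\[
1-\Loss_n(R)\ \ge\ \E\big[t\,(1-\Loss'_k(R_t));\,\mathcal E\big]-2\,\E\big[(M(x^*)-M(X))_+;\,\mathcal E,\,x^*>X\big].
\]
\end{lemma}

\begin{proof}
The samples beyond $X$ determine $k$, $t$ and $\mathcal E$. Condition on them, and assume $\mathcal E$. The other samples, multiplied by $M(X)$, are $k$ uniform points of $[0,k]$. Their scores under $R_t$ are their original scores divided by $T$. So they produce a winner for $R_t$ exactly when $x^*\le X$, and its loss is $1-R(x^*)/t$. Thus, conditionally,
\[
\E[R(x^*)]\ =\ t-t\,\Loss'_k(R_t)-\E[t-R(x^*);\,x^*>X].
\]
If $x^*>X$, then $t-R(x^*)=R(x^*)(M(x^*)-M(X))/M(X)$. The lemma follows since $M(X)\ge\frac12$.
\end{proof}

By Theorem~\ref{thm:embed}, the first term is at least about $\alpha_\infty\E[t]$, and noise near the peak makes $\E[t]$ exceed $1$. The second term is the cost of that noise. It is paid only when the winner lies beyond $X$, which Theorem~\ref{thm:winner} makes unlikely.

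\begin{theorem}\label{thm:lower}
For every $\gamma>0$ and all large $n$, $\alpha_n\ge\alpha_\infty+n^{-1/2-2\gamma}$.
\end{theorem}

\begin{proof}
We may assume that $\gamma<.01$. Suppose that for infinitely many $n$ there is an $n$-curve $R$ with
\begin{equation}\label{eqn:contra}
1-\Loss_n(R)\ <\ \alpha_\infty+n^{-1/2-2\gamma}.
\end{equation}
By Lemma~\ref{lem:compact}, a subsequence of these curves converges to a worst curve. We work along this subsequence. The peaks $x_0$ tend to infinity, since otherwise the limit would equal $1$ somewhere, contrary to Lemma~\ref{lem:shape}(i). By Theorem~\ref{thm:winner} and Lemma~\ref{lem:compact},
\begin{equation}\label{eqn:tight}
\Prob(x^*>x_0/2)\to0 .
\end{equation}
We will choose $X\in[x_0/2,x_0]$. Then $\mathcal E$ fails with probability $O(x_0^{-2})$. Since $M(x_0)\le T\le\sup_{x\ge X}M(x)$, on $\mathcal E$ we have $t=1+O(x_0^{-1/2}\log x_0)$ and $k\ge x_0/4$. Let $h=x_0^{-1/2+\gamma}$. There are two cases.

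\medskip\noindent\emph{Case 1: $\delta(x_0/2)\ge h$.} Take $X=x_0/2$. On $\mathcal E$ we have $R_t\le1-h/2$. By Theorems~\ref{thm:embed} and~\ref{thm:gap}, $\Loss'_k(R_t)\le L-(h/4)^{1+\gamma}+k^{-.51}$. So Lemma~\ref{lem:cut} gives
\[
1-\Loss_n(R)\ \ge\ \alpha_\infty+(h/4)^{1+\gamma}-O(x_0^{-1/2}\log x_0).
\]
Since $h^{1+\gamma}\ge x_0^{-1/2+\gamma/2}$ and $x_0\le n$, this contradicts (\ref{eqn:contra}).

\medskip\noindent\emph{Case 2: $\delta(x_0/2)<h$.} Let $\tau(x)=|1/x-1/x_0|$, the variance of $M(x)-M(x_0)$. We measure the noise near the peak by the number $s\geq 0$ with
\[
s^2=\max\{\tau(x):\ x_0/2\le x\le n,\ \delta(x)^2\le\tau(x)\}.
\]
On $[x_0/2,x_0]$, convexity gives $\delta(x)\le2h(x_0-x)/x_0\le2hx_0\tau(x)$. Hence
\begin{equation}\label{eqn:s}
\tfrac12\,x_0^{-1/2-\gamma}\ \le\ s\ \le\ x_0^{-1/2}.
\end{equation}
Let $X\in[x_0/2,x_0]$ be the point with $\tau(X)=s^2$.

First we bound the benefit. On $\mathcal E$ we have $t=1+T-M(X)+O(\log^2x_0/x_0)$. The complement of $\mathcal E$ contributes $O(1/x_0)$ to $\E|T-M(X)|$, by the Cauchy--Schwarz and Doob inequalities. As $\E[M(X)]=\E[M(x_0)]$, it follows that
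\[
\E[t;\mathcal E]\ =\ 1+\E[T-M(x_0)]+o(s).
\]
Let $y$ attain the maximum that defines $s$. Then $y\ge X$ and
\[
T-M(x_0)\ \ge\ \big(M(y)-M(x_0)-sM(y)\big)_+ .
\]
The difference $M(y)-M(x_0)$ has variance $s^2$, and is a sum of independent centered terms of size $O(1/x_0)=o(s)$. So, after division by $s$, it converges in law to a standard normal variable. Also $M(y)\to1$ in probability. Therefore
\begin{equation}\label{eqn:benefit}
\E[t;\mathcal E]\ \ge\ 1+\Omega(s).
\end{equation}

Next we bound the cost. For $l\ge0$, let $I_l=\{x\in[X,n]:\tau(x)\le4^ls^2\}$, and let $V_l=\sup_{x\in I_l}|M(x)-M(x_0)|$. The increment of $M$ across the interval $I_l$ has variance $O(4^ls^2)$, and is a sum of independent centered terms of size $O(s)$. By the inequalities of Bernstein and Doob, $\E[V_l^6]=O(64^ls^6)$.

If $x\ge X$ and $\tau(x)>s^2$, then $x>x_0$. To the right of $x_0$, the function $\delta$ is convex and $\tau$ is concave, and both vanish at $x_0$. So $\delta/\tau$ is non-decreasing there. By the maximality of $s$, this gives $\delta(x)\ge\tau(x)/s$. Now let
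\[
Y=\sup_{X\le x\le n}\big(M(x)-M(x_0)-\delta(x)/4\big)\ \ge\ 0 .
\]
On $I_l\setminus I_{l-1}$ we have $\delta/4\ge4^{l-2}s$. Thus
\[
\E[Y^2]\ \le\ \E[V_0^2]+\sum_{l\ge1}\E\big[(V_l-4^{l-2}s)_+^2\big]\ \le\ \E[V_0^2]+\sum_{l\ge1}\frac{\E[V_l^6]}{(4^{l-2}s)^4}\ =\ O(s^2).
\]
The winner satisfies $M(x^*)(1-\delta(x^*))\ge M(x_0)$. If $\mathcal E$ holds and $x^*>X$, this gives $\delta(x^*)\le2(M(x^*)-M(x_0))$, and hence $M(x^*)-M(x_0)\le2Y$. By the Cauchy--Schwarz inequality and (\ref{eqn:tight}),
\begin{equation}\label{eqn:cost}
\E\big[(M(x^*)-M(X))_+;\,\mathcal E,\,x^*>X\big]\ \le\ \E[2Y+V_0;\,x^*>X]\ =\ o(s).
\end{equation}

Finally, on $\mathcal E$, Theorem~\ref{thm:embed} and (\ref{eqn:s}) give $1-\Loss'_k(R_t)\ge\alpha_\infty-k^{-.51}=\alpha_\infty-o(s)$. Substituting this, (\ref{eqn:benefit}) and (\ref{eqn:cost}) into Lemma~\ref{lem:cut}, we obtain
\[
1-\Loss_n(R)\ \ge\ \alpha_\infty+\Omega(s)\ \ge\ \alpha_\infty+\Omega(n^{-1/2-\gamma}).
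\]
This again contradicts (\ref{eqn:contra}).
\end{proof}

Together with Lemma~\ref{lem:value}, Theorems~\ref{thm:upper} and~\ref{thm:lower} prove Theorem~\ref{thm:main}.

\section{Conclusion}

We have shown that the guarantee of the ERM mechanism does not increase forever. It reaches its maximum at a finite number of samples, and approaches its limit from above at rate $n^{-1/2+o(1)}$. The improvement from one sample to two, found in~\cite{BGMM18} and quantified in~\cite{DZ20,AV21}, is eventually reversed in direction.

Several questions remain. Our use of compactness gives no bound on the best sample size $n^*$, or on the first $n$ with $\alpha_{n+1}<\alpha_n$. We also do not know whether the sequence is unimodal, or whether it decreases at every step from some point on.

It would also be good to know the value of $\alpha_\infty$, for which we made no attempt to optimize the bounds of Lemma~\ref{lem:value}. Since problem (\ref{eqn:L}) does not involve $n$, it may be a suitable target for programs in the spirit of~\cite{DZ20,AV21}. Its exact solution cannot be too simple. By Lemma~\ref{lem:shape} and Theorem~\ref{thm:gap}, a worst curve tends to $1$ without ever reaching it, so it does not consist of finitely many linear pieces.

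\end{document}
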